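\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mO}[1]{\mathcal{O}\!\left(#1\right)}
\newcommand{\pos}{\operatorname{pos}}

\title{A Short Proof of the Hupp--Jacob Bounds for Star Stencils\\ in the Parallel External Memory Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cost of updating a large grid according to a star stencil is governed by the traffic between cache and main memory.
Hupp and Jacob determined the leading constant of the non-compulsory I/Os of this task exactly in two dimensions, up to a factor of $\sqrt2$ in three dimensions, and up to a factor of $\sqrt[d-1]{d!}$ in dimension $d$.
This work gives a short, self-contained proof of all these bounds, including their error terms and their parallel versions.
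The lower bound counts reads only and rests on one inequality, proven by an induction over slices.
The upper bounds all come from a single algorithm, which sweeps a cube in skewed coordinates.
The proof also extends the three dimensional upper bound from stencils of radius at most $3$ to every radius, and it reduces the gap for $d\ge4$ to $\sqrt[d-1]{(d-1)!}$.
\end{abstract}

\section{Introduction}

Finite difference solvers for partial differential equations spend much of their time applying stencils.
For example, one Jacobi step for the Laplace equation in the plane replaces the value at each grid point by the mean of its four neighbors.
Such a step needs little arithmetic, so the relevant cost is the number of transfers, or I/Os, between a small fast memory and a large slow one.

Reading the input once and writing the output once is unavoidable.
Algorithms differ in the remaining, \emph{non-compulsory} I/Os.
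Hupp and Jacob~\cite{hj} bounded the leading term of these from both sides.
Their lower bound passes through fractional sets, an isoperimetric theorem on the torus, lattice point counts for $\ell^1$-balls and a pathwidth argument.
Their upper bounds use a framework with nine hypotheses, which are verified separately for a diagonal, a hexagonal and a hypercube algorithm.

Two changes make most of this unnecessary.
For the lower bound, a round is ended after a fixed number of \emph{evaluations} instead of a fixed number of I/Os.
The set evaluated in a round is then small by definition, and all that is needed is the size of its neighborhood in $\Z^d$.
For the upper bounds, the grid is cut into cubes with respect to the coordinates $x_i-x_d$ and swept by increasing $x_1+\dots+x_d$.
Each level of the sweep uses only every $d$-th point of the cube, so the cube can have $d$ times the volume that an axis-parallel sweep allows.
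This factor accounts for both special constants of~\cite{hj}, in two and in three dimensions.

The rest of this section fixes the model, states the theorem and reviews earlier work.
The lower bound is proven in \S\ref{sec:lower} and the upper bound in \S\ref{sec:upper}; neither proof relies on a cited result.
\S\ref{sec:discussion} closes with a variant of the model and open problems.

\subsection{Problem Definition}

The model and the task are those of~\cite{hj}.

\subsubsection{Computational Model}

The external memory model~\cite{av} has an unbounded external memory, divided into blocks of $B$ values, and an initially empty internal memory for $M$ values.
An I/O reads or writes one block.
Deleting a value from internal memory is free, and a block need not be read before it is written.
The algorithm chooses the data layout, subject to each input value being stored once at the start.
I/Os are \emph{simple}: they move values and leave no copy behind. In particular,
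\begin{equation}\label{eq:simple}
\text{an input value that is read $\ell$ times is written at least $\ell-1$ times.}
\end{equation}

In the parallel external memory model~\cite{pem}, $P$ processors with private internal memories of size $M$ share the external memory.
In one parallel I/O each of them may transfer a block, with concurrent reads and exclusive writes (CREW).
A block that is read thus stays available to the other processors.
As in~\cite[\S1.2]{hj}, simple I/Os are accounted for by requiring~\eqref{eq:simple} for the reads and writes of all processors together.

\subsubsection{Task}

Write $[k]=\{0,\dots,k-1\}$.
The grid $V=[k_1]\times\dots\times[k_d]$, with $k_1\ge\dots\ge k_d$, has $N=k_1\cdots k_d$ vertices, and each of them carries an input value.
The \emph{$s$-star} of a point $x$ and that of a set $A$ are
\[
S(x)=\{x'\in\Z^d:\|x-x'\|_1\le s\}\qquad\text{and}\qquad S(A)=\bigcup_{x\in A}S(x).
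\]
To \emph{evaluate} $x\in V$ is to compute its output value.
This is one indivisible step, for which the input values of all of $S(x)\cap V$ must be in the internal memory of the processor.
The task is to evaluate every vertex and to store the output values in external memory, separately from the input.
The least number of I/Os with which one processor can do so is denoted by $C_s=C_s(k_1,\dots,k_d)$.

\subsection{Results}

Throughout, $d\ge2$ and $s\ge1$ are fixed, and implied constants may depend on them.
The asymptotics refer to $B=o(M)$ and $M=o(k_d)$; in particular $M\to\infty$.

\begin{thm}[The I/O complexity of star stencils]\label{thm:main}
Let $\gamma=4s(d-1)\sqrt[d-1]{2s/M}$. Then
\begin{align}
C_s&\ \ge\ \left(2+\frac{\gamma}{\sqrt[d-1]{d!}}\left(1-\mO{\frac1M+\frac{\sqrt[d-1]{M}}{k_d}}\right)\right)\frac NB\,,\label{eq:lower}\\
C_s&\ \le\ \left(2+\frac{\gamma}{\sqrt[d-1]{d}}\left(1+\mO{\frac1{\sqrt[d-1]{M}}+\frac BM}\right)\right)\frac NB\,.\label{eq:upper}
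\end{align}
For any number $P$ of processors, the bound~\eqref{eq:lower} divided by $P$ holds for the number of parallel I/Os.
If $P=\mO{k_1\cdots k_{d-1}/M}$, so does the bound~\eqref{eq:upper} divided by $P$, with $\sqrt[d-1]{M}/k_d$ added to its error term.
\end{thm}

This contains all bounds of~\cite[\S1.2]{hj}.
The leading terms are compared in Table~\ref{tab:comparison}.
The relative errors there are $\mO{1/\sqrt[d-1]{M}+\sqrt[d-1]{M}/k_d}$ for the lower bounds and $\mathcal{O}\big(\sqrt[d-1]{B/M}\big)$ for the upper bounds, plus $\mO{M/k_1}$ if $d=2$.
The errors in Theorem~\ref{thm:main} are no larger.
The range of $P$ and the additional parallel error term are those of~\cite{hj}.

\begin{table}[htbp]
\centering
\caption{Leading term of the non-compulsory I/Os, in units of $N/B$.}
\label{tab:comparison}
\medskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|c|c|c}
 & Lower bound (\cite{hj} and here) & Upper bound of \cite{hj} & Upper bound here\\
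\hline\hline
$d=2$ & $4s^2/M$ & $4s^2/M$ & $4s^2/M$\\
$d=3$ & $8\sqrt{s^3/(3M)}$ & $8\sqrt{2s^3/(3M)}$, $s\le3$ & $8\sqrt{2s^3/(3M)}$, all $s$\\
$d\ge4$ & $\gamma/\sqrt[d-1]{d!}$ & $\gamma$ & $\gamma/\sqrt[d-1]{d}$
\end{tabular}
\end{table}

\subsection{Related Work}

Lower bounds through rounds originate with Hong and Kung~\cite{hk}.
The form used here, in which every round has the same number of operations and must read all but $M$ of its operands, is the partition argument of Ballard, Demmel, Holtz and Schwartz~\cite{bdhs}.
For stencils, Frumkin and Van der Wijngaart~\cite{fw} already applied isoperimetry in $\Z^d$ to the outer boundaries of consecutively evaluated regions.
They, and also Leopold~\cite{leopold}, obtained lower bounds of the right order with smaller constants.
The constant in~\eqref{eq:lower} is due to Hupp and Jacob~\cite{hj}.

The vertex isoperimetric problem was solved for $\Z^d$ by Wang and Wang~\cite{ww}.
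The proof in~\cite{hj} starts from the corresponding theorem of Bollob\'as and Leader~\cite{bl} for the torus.
We do not need the extremal sets, only the numerical bound of Lemma~\ref{lem:iso}.
Ruzsa~\cite{ruzsa} proved that bound for arbitrary generating sets of $\Z^d$, but with a relative error that is too large for~\eqref{eq:lower}.
Barber, Erde, Keevash and Roberts~\cite{bekr} ask whether the error can always be dropped, and Lemma~\ref{lem:iso} is their inequality for the standard generators.
In view of~\cite{ww}, the contribution here is its direct proof.
Induction over slices is itself a standard method; see for instance~\cite[\S2]{cek} for the Boolean cube.

The upper bound owes its ingredients to~\cite{hj}: work and evaluation bands, storing together the vertices that lie in the same bands, diagonal sweeps with lexicographic order inside a level, and parallelization by cutting up the serial execution.
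For $d=2$ the algorithm below is essentially their Diagonal Band Algorithm.
What is added is a cross-section that works for all $d$ and $s$, and for which the position of a vertex in the sweep is given by a formula.
The change of coordinates is a loop skewing in the sense of Wolfe~\cite{wolfe}, and the averaging over offsets is the shifting technique of Hochbaum and Maass~\cite{hm}.

\section{The Lower Bounds}\label{sec:lower}

We first show that every set has a large neighborhood and then apply this to the set evaluated in each round.

\subsection{The Isoperimetric Result}

For $A\subset\Z^d$ let $\partial A$ be the set of points outside $A$ that have a neighbor in $A$, that is, a point of $A$ at $\ell^1$-distance $1$.
Put $\omega_d=2^d/d!$, the volume of the unit $\ell^1$-ball.

\begin{lem}[The size of the boundary]\label{lem:iso}
For $d\ge1$, every finite non-empty $A\subset\Z^d$ satisfies
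\[
|\partial A|\ \ge\ d\,\omega_d^{1/d}\,|A|^{1-1/d}.
\]
\end{lem}

\begin{proof}
For $d=1$ this says $|\partial A|\ge2$, which is clear. Let $d\ge2$ and use induction.
Let $A_h=\{u\in\Z^{d-1}:(u,h)\in A\}$ be the slice of $A$ at height $h$, let $a_h=|A_h|$, and let $b_h$ be the size of the slice of $\partial A$ at that height.
The latter slice contains $\partial A_h$ as well as $A_{h\pm1}\setminus A_h$. Hence
\[
b_h\ge|\partial A_h|\qquad\text{and}\qquad b_h\ge a_{h\pm1}-a_h .
\]
We take a convex combination of these two bounds.
Translate $A$ so that $a_0=\max_h a_h$, define $\rho>0$ by $a_0=\omega_{d-1}\rho^{d-1}$, and let $\lambda(u)=\sqrt[d-1]{u/a_0}\in[0,1]$ for $0\le u\le a_0$.
The first bound and the induction hypothesis give
\begin{equation}\label{eq:within}
\lambda(a_h)\,b_h\ \ge\ (d-1)\,a_h/\rho ,
\end{equation}
which also holds if $a_h=0$.
For $h\ge1$ the second bound gives
\begin{equation}\label{eq:between}
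\big(1-\lambda(a_h)\big)\,b_h\ \ge\ \big(1-\lambda(a_h)\big)(a_{h-1}-a_h)\ \ge\ \int_{a_h}^{a_{h-1}}\big(1-\lambda(u)\big)\,du .
\end{equation}
The last step is valid for either order of $a_h$ and $a_{h-1}$, because $1-\lambda$ is decreasing.
Summed over $h\ge1$, the integrals telescope to $\int_0^{a_0}(1-\lambda(u))\,du=a_0/d$.
By symmetry, the heights $h\le-1$ contribute another $a_0/d$.
Add~\eqref{eq:within} for all $h$ and note that $2a_0/d=\omega_d\rho^{d-1}$. This yields
\[
|\partial A|\ \ge\ (d-1)\frac{|A|}{\rho}+\omega_d\rho^{d-1}\ \ge\ d\left(\omega_d|A|^{d-1}\right)^{1/d}
\]
by the inequality of arithmetic and geometric means.
\end{proof}

The star $S(A)$ arises from $A$ by adding the boundary $s$ times, and the bound of Lemma~\ref{lem:iso} is non-decreasing in $|A|$. Therefore, for every real $r>0$,
\begin{equation}\label{eq:expansion}
|A|\le\omega_dr^d\qquad\Longrightarrow\qquad|S(A)|\ \ge\ \left(1+\frac{sd}{r}\right)|A| .
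\end{equation}

\subsection{Rounds and the Proof of the Lower Bound}

Consider any algorithm, on any number of processors.
Let $R$ be the total number of input values it reads, counted with multiplicity.
By~\eqref{eq:simple} it writes at least $R-N$ input values, and it also writes $N$ output values.
So it transfers at least $2R$ values and needs at least $2R/(PB)$ parallel I/Os, where $P=1$ is the serial case.

To bound $R$, define $r$ by $M=s\,\omega_dr^{d-1}$ and let $q=\lfloor\omega_dr^d\rfloor=\lfloor Mr/s\rfloor$.
Count only one evaluation of each vertex, and let every processor begin a new \emph{round} after each $q$ of its counted evaluations.
The sets $A$ evaluated in the rounds partition $V$ and have size at most $q$.

The round of $A$ must read all of $S(A)\cap V$, except for what is in internal memory when it begins.
This is nothing in the first round of a processor.
It is at most $M$ values in any other round, and there are at most $N/q$ of those, as each follows a round with $q$ evaluations.
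Moreover, at most $2sdN/k_d$ vertices have a star that leaves the grid, so $\sum_A|S(A)\setminus V|=\mO{N/k_d}$.
With~\eqref{eq:expansion} we get
\[
R\ \ge\ \sum_A|S(A)\cap V|-\frac{MN}{q}\ \ge\ N\left(1+\frac{sd}{r}-\frac Mq-\mO{\frac1{k_d}}\right).
\]
Since $M/q=(s/r)(1+\mO{1/M})$, it follows that
\[
\frac{2R}{N}\ \ge\ 2+\frac{2s(d-1)}{r}\left(1-\mO{\frac1M+\frac r{k_d}}\right).
\]
Finally $r=\frac12\sqrt[d-1]{d!\,M/(2s)}$, so $2s(d-1)/r=\gamma/\sqrt[d-1]{d!}$.
This proves~\eqref{eq:lower} and its parallel version.\qed

\section{The Upper Bounds}\label{sec:upper}

The grid is covered by overlapping bands in direction $(1,\dots,1)$, and a window slides along each band.
We define the bands, describe the algorithm, and then count its I/Os.

\subsection{Notation: Skewed Coordinates and Bands}

For $x\in\Z^d$ let
\[
t=x_1+\dots+x_d\qquad\text{and}\qquad y_i=x_i-x_d\quad(1\le i<d).
\]
On $S(x)$, each of these coordinates differs by at most $s$ from its value at $x$.
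Since $t=y_1+\dots+y_{d-1}+d\,x_d$, the map $x\mapsto(t,y_1,\dots,y_{d-1})$ is a bijection from $\Z^d$ to the integer tuples with
\begin{equation}\label{eq:congruence}
t\equiv y_1+\dots+y_{d-1}\pmod d .
\end{equation}
The lexicographic order of these tuples is the \emph{sweep order}.

Let $w>4s$ be a multiple of $d$, to be fixed later, and let $m=w-2s$.
For $z\in\Z^{d-1}$ define the \emph{infinite band}, the \emph{work band} and the \emph{evaluation band}
\begin{gather*}
W_z^\infty=\{x\in\Z^d:0\le y_i-z_i<w\text{ for all }i\},\qquad W_z=W_z^\infty\cap V,\\
E_z=\{x\in V:s\le y_i-z_i<w-s\text{ for all }i\}.
\end{gather*}
Then $S(E_z)\cap V\subset W_z$.

\begin{lem}[A star fits into a short window]\label{lem:window}
Let $\delta=\left\lceil s(1+w+\dots+w^{d-1})/d\right\rceil$.
There is a bijection $\pos:W_z^\infty\to\Z$, increasing in the sweep order, such that $|\pos(x)-\pos(x')|\le\delta$ whenever $\|x-x'\|_1\le s$.
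\end{lem}

\begin{proof}
The number $p=t\,w^{d-1}+\sum_{i<d}(y_i-z_i)\,w^{d-1-i}$ enumerates all tuples in $\Z\times(z+[w]^{d-1})$ lexicographically.
As $d$ divides $w$, the $d$ tuples with a given value of $\lfloor p/d\rfloor$ differ only in $y_{d-1}$, which runs through $d$ consecutive integers.
Exactly one of them satisfies~\eqref{eq:congruence}.
Hence $\pos=\lfloor p/d\rfloor$ is an increasing bijection.
If $\|x-x'\|_1\le s$, then $p$ changes by at most $s(1+w+\dots+w^{d-1})$, and so $\pos$ changes by at most $\delta$.
\end{proof}

Every vertex lies in $W_z$ for exactly $w^{d-1}$ vectors $z\in\Z^{d-1}$.
By averaging, one of the $m^{d-1}$ cosets $Z$ of $m\Z^{d-1}$ satisfies
\begin{equation}\label{eq:overlap}
\sum_{z\in Z}|W_z|\ \le\ N\left(\frac wm\right)^{d-1}=N\left(1+\frac{2s}m\right)^{d-1}.
\end{equation}
From now on only the bands with $z\in Z$ are used. Their evaluation bands partition $V$.

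\subsection{The Skewed Band Algorithm}

\paragraph{Data layout.}
Cut each $y_i$-axis into half-open intervals at the points $z_i$, $z_i+s$ and $z_i+2s$, for all $z\in Z$.
A \emph{strip} is the set of vertices of $V$ whose $y$ lies in one product of such intervals.
The range $[z_i,z_i+w)$ consists of five intervals, of lengths $s,s,m-2s,s,s$, and the middle three form the range of $E_z$.
So every work band and every evaluation band is a union of at most $5^{d-1}$ strips.
Store each strip in sweep order in blocks of its own, all of them full except possibly the last.
Input and output both use this layout.

\paragraph{The sweep.}
Process the non-empty work bands one after another.
For $W_z$, let $j$ increase through the integers and call $[j-\delta,\,j+\delta]$ the \emph{window}.
An input block of $W_z$ is \emph{active} if the interval between the positions of its first and its last vertex meets the window.
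For each of the finitely many $j$ at which there is something to do:
\begin{enumerate}
\item Evict the input blocks that are no longer active. Write such a block back if it belongs to a later work band, and delete it otherwise.
\item Read the input blocks that have become active.
\item If the point at position $j$ lies in $E_z$, evaluate it and append the result to the current output block of its strip. Write that block once all its vertices are evaluated.
\end{enumerate}
By Lemma~\ref{lem:window}, the values needed in step 3 are present. So every vertex is evaluated and its output is stored.

\paragraph{Memory.}
In each strip, all active blocks but the first and the last are full and lie inside the window.
There is also at most one current output block per strip.
Allotting $B$ cells to every block, the algorithm therefore fits into internal memory if
\begin{equation}\label{eq:memory}
2\delta+1+3\cdot5^{d-1}B\ \le\ M .
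\end{equation}
Let $w$ be the largest multiple of $d$ that satisfies~\eqref{eq:memory}.
By maximality, $M=\frac{2s}{d}w^{d-1}+\mO{w^{d-2}+B}$. As $B=o(M)$, this gives $w>4s$ for large $M$ and
\begin{equation}\label{eq:m}
m=\sqrt[d-1]{\frac{dM}{2s}}\,\big(1+\mO{\varepsilon}\big),\qquad\text{where }\ \varepsilon=\frac1{\sqrt[d-1]{M}}+\frac BM .
\end{equation}

\subsection{Counting the I/Os}

During the sweep of a work band, each of its blocks is active for one interval of values of $j$ and is thus read once.
An input block that lies in $\ell$ work bands is read $\ell$ times and written $\ell-1$ times, and the corresponding output block is written once.
This makes two I/Os for each work band containing the block.
Since $W_z$ has at most $|W_z|/B+5^{d-1}$ blocks, the total number of I/Os is
\[
T\ \le\ 2\sum_{z\in Z:\ W_z\neq\emptyset}\left(\frac{|W_z|}{B}+5^{d-1}\right).
\]
On $V$ the coordinate $y_i$ ranges over fewer than $2k_i$ consecutive integers, and $m=\mO{M}=o(k_i)$.
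So the sum has $\prod_{i<d}\mO{k_i/m}=\mO{N/(k_dM)}$ terms.
By~\eqref{eq:overlap} and~\eqref{eq:m},
\[
T\ \le\ \frac{2N}{B}\left(1+\frac{2s}{m}\right)^{d-1}+\mO{\frac N{k_dM}}
\ =\ \left(2+\frac{4s(d-1)}{m}\big(1+\mO{\varepsilon}\big)\right)\frac NB ,
\]
where we used $1/m=\mO{\varepsilon}$ and $mB/(k_dM)=\mO{B/M}$.
Again by~\eqref{eq:m}, we have $4s(d-1)/m=(1+\mO{\varepsilon})\,\gamma/\sqrt[d-1]{d}$. This proves~\eqref{eq:upper}.

\subsection{Several Processors}

Cut the serial execution into $P$ consecutive parts of at most $\lceil T/P\rceil$ I/Os, one for each processor.
A processor first reads the input blocks that the serial algorithm holds at the start of its part.
It then executes the part, and finally writes all blocks it still holds.
An output block that is unfinished at a cut is continued in a fresh block by the next processor, which splits $\mO{P}$ blocks of the output layout.

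Input values never change, so all reads can use the original blocks and all write-backs can go to private blocks.
Hence the parts are independent and the writes are exclusive.
Condition~\eqref{eq:simple} is preserved, because each additional read at the start of a part is matched by an additional write at the end of the previous part.
The number of parallel I/Os is at most $\lceil T/P\rceil+2M/B$.
For $P=\mO{k_1\cdots k_{d-1}/M}$ this is
\[
\frac1P\left(T+\mO{\frac{N}{k_dB}}\right)=\frac1P\left(T+\frac{\gamma N}{B}\cdot\mO{\frac{\sqrt[d-1]{M}}{k_d}}\right),
\]
which completes the proof of Theorem~\ref{thm:main}.\qed

\section{Discussion and Future Work}\label{sec:discussion}

\subsection{A Variant of the Model}

Hupp and Jacob observe that the non-compulsory term halves if I/Os copy data, so that~\eqref{eq:simple} is dropped.
Both proofs above show this directly.
The bound on $R$ does not use~\eqref{eq:simple}, and at least $R+N$ values are transferred instead of $2R$.
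The algorithm omits its write-backs, and a block in $\ell$ work bands costs $\ell+1$ I/Os instead of $2\ell$.
So Theorem~\ref{thm:main} holds for copying I/Os, serial or parallel, with $\gamma/2$ in place of $\gamma$.

\subsection{Summary and Open Problems}

One isoperimetric lemma and one algorithm place the leading term of the non-compulsory I/Os between $\gamma/\sqrt[d-1]{d!}$ and $\gamma/\sqrt[d-1]{d}$, in units of $N/B$.
The ratio $\sqrt[d-1]{(d-1)!}$ of these bounds is $1$ for $d=2$ and $\sqrt2$ for $d=3$.
The exact constant for $d\ge3$ remains open.
The cubic cross-section was chosen because it is easy to analyze, and no claim is made that it is optimal.
The lower bound, in turn, treats each round separately and does not exploit that the evaluated sets have to fit together geometrically.

\begin{thebibliography}{99}

\bibitem{av}
A.~Aggarwal and J.~S. Vitter.
The input/output complexity of sorting and related problems.
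\emph{Commun. ACM}, 31(9):1116--1127, 1988.

\bibitem{pem}
L.~Arge, M.~T. Goodrich, M.~Nelson, and N.~Sitchinava.
Fundamental parallel algorithms for private-cache chip multiprocessors.
In \emph{Proc. SPAA}, pages 197--206, 2008.

\bibitem{bdhs}
G.~Ballard, J.~Demmel, O.~Holtz, and O.~Schwartz.
Graph expansion and communication costs of fast matrix multiplication.
\emph{J. ACM}, 59(6), 2012. arXiv:1109.1693.

\bibitem{bekr}
B.~Barber, J.~Erde, P.~Keevash, and A.~Roberts.
Isoperimetric stability in lattices.
arXiv:2007.14457, 2020.

\bibitem{bl}
B.~Bollob\'as and I.~Leader.
An isoperimetric inequality on the discrete torus.
\emph{SIAM J. Discrete Math.}, 3(1):32--37, 1990.

\bibitem{cek}
D.~Christofides, D.~Ellis, and P.~Keevash.
An approximate isoperimetric inequality for $r$-sets.
arXiv:1203.3699, 2012.

\bibitem{fw}
M.~A. Frumkin and R.~F. Van der Wijngaart.
Efficient cache use for stencil operations on structured discretization grids.
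arXiv:cs/0007027, 2000.

\bibitem{hm}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
\emph{J. ACM}, 32(1):130--136, 1985.

\bibitem{hk}
J.-W. Hong and H.~T. Kung.
I/O complexity: The red-blue pebble game.
In \emph{Proc. STOC}, pages 326--333, 1981.

\bibitem{hj}
P.~Hupp and R.~Jacob.
Tight bounds for low dimensional star stencils in the parallel external memory model.
arXiv:1205.0606.
Conference version, focusing on the lower bounds, in \emph{Algorithms and Data Structures}, LNCS 8037, pages 415--426, 2013.

\bibitem{leopold}
C.~Leopold.
Tight bounds on capacity misses for 3D stencil codes.
In \emph{Proc. International Conference on Computational Science}, 2002.

\bibitem{ruzsa}
I.~Z. Ruzsa.
Sets of sums and commutative graphs.
\emph{Studia Sci. Math. Hungar.}, 30:127--148, 1995.

\bibitem{ww}
D.-L. Wang and P.~Wang.
Discrete isoperimetric problems.
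\emph{SIAM J. Appl. Math.}, 32:860--870, 1977.

\bibitem{wolfe}
M.~Wolfe.
Loop skewing: The wavefront method revisited.
\emph{Int. J. Parallel Programming}, 15(4):279--293, 1986.

\end{thebibliography}

\end{document}
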